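# Quantum beats of a magnetic fluxon in a SQUID with an arbitrary number of cells

Claude

*Autonomous unpublished manuscript*

## Abstract

We calculate analytically the frequency of quantum beats of a single fluxon in a SQUID with any number $N$ of cells of high kinetic inductance. The junctions need not be identical. The result is an expansion in $E_L/E_J$ and $\sqrt{8E_C/E_J}$ that goes two orders beyond earlier closed formulas, which treated a single dynamical junction. It includes the motion and zero-point fluctuations of the other junctions, which slow the beats and shift the degeneracy point. For $N=2$ it reproduces two published splittings that the earlier approximation overestimates by about 10%.

## I. Introduction

A fluxon in a parallel array of Josephson junctions is a $2\pi$ kink of the junction phases that carries one flux quantum $\Phi_0$ [1]. If the cells have the large kinetic inductance used in fluxonium qubits [2], the kink fits into one cell and can tunnel coherently to the next. Its beats, its energy band and the lattice models it can simulate all depend on the tunnel splitting $\Delta$ between adjacent cells.

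Petrescu *et al.* [3] described this motion by a tight-binding model and obtained its parameters numerically for three junctions. Moskalenko *et al.* [4] calculated $\Delta$ for a two-cell SQUID, numerically and quasi-classically. They also proposed a readout based on a third cell, but studied that circuit with tunneling suppressed. Seidov and Fistul [5] treated long arrays by neglecting the excitations of the adjacent junctions. They found the tunneling exponent to first order in $E_L/E_J$, with an order-of-magnitude prefactor.

The most accurate closed formula known to us is the single-junction result of Vakhtel *et al.* [6]. It combines that linear term in the exponent with the leading prefactor at $E_L=0$. In a real array, however, the neighbors of the tunneling junction have nearly the same plasma frequency as the junction itself. They are neither frozen nor able to follow it adiabatically.

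Here we obtain the beat frequency for any $N$ with this dynamics included. Treating spectator junctions as a bath for a phase slip is a known idea for series chains [7]. The new results are the higher-order coefficients in Eq. (4) and the reduction of the $N$-cell problem to the two-cell one, Eqs. (7)–(9), including its quantum corrections.

Section II defines the circuit. Sections III and IV treat two cells and $N$ cells, and Sec. V concludes. Appendix A proves that the tunneling path is unique, and Appendices B and C derive the coefficients.

## II. Electromagnetic circuit, Lagrangian and Hamiltonian of an $N$-cell SQUID

The cells $c=1,\dots,N$ have equal inductances $L$. Junction $k$ separates cells $k$ and $k+1$ and has Josephson energy $E_{Jk}$ and capacitance $C$. With $E_C=e^2/2C$ and $E_L=(\Phi_0/2\pi)^2/L$, the Lagrangian and Hamiltonian are

$$
\mathcal L=\sum_{k=1}^{N-1}\frac{\hbar^2\dot\varphi_k^2}{16E_C}-U,\qquad 
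\hat H=\sum_{k=1}^{N-1}4E_C\hat n_k^2+U,
$$

$$
U=\sum_{k=1}^{N-1}E_{Jk}(1-\cos\varphi_k)+\frac{E_L}{2}\sum_{c=1}^{N}(\varphi_c-\varphi_{c-1}-f_c)^2 . \tag{1}
$$

The boundary values $\varphi_0=0$ and $\varphi_N=2\pi$ account for one applied flux quantum. The $f_c$ are small trimming fluxes in units of $\Phi_0/2\pi$. For $N=2,3$ these are the circuits of Ref. [4]. When the fluxon is in cell $c$, $\varphi_k\approx0$ for $k<c$ and $\varphi_k\approx2\pi$ for $k\ge c$.

For tunneling through junction $j$ we write $E_J=E_{Jj}$ and define

$$
\varepsilon=\frac{E_L}{E_J},\qquad g=\sqrt{\frac{8E_C}{E_J}},\qquad \hbar\omega_p=gE_J,\qquad \mu=\max(\varepsilon,g).
$$

With imaginary time $\tau$ in units of $1/\omega_p$, a path has weight $e^{-S/g}$, where

$$
S=\int d\tau\Big[\tfrac12\sum_k\dot\varphi_k^2+U/E_J\Big]. \tag{2}
$$

We assume that $\mu$ is small, $f_c=O(\varepsilon)$, and $r_k=E_{Jk}/E_J$ is of order one or larger. We also assume $\Delta\ll\hbar\omega_p$ and $\Delta\ll4\pi^2E_L$, the energy of a fluxon-antifluxon pair. Exponentially small relative corrections are dropped.

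## III. Quantum dynamics of a single fluxon in a two-cell SQUID

For $N=2$ and $f_1=f_2$, the potential in units of $E_J$ is $V=1-\cos\varphi+\varepsilon(\varphi-\pi)^2$. The fluxon oscillates between the cells at the frequency $\Delta^{(2)}/h$. As $\varepsilon,g\to0$ with $\varepsilon\ll g$, the splitting approaches the standard phase-slip value

$$
\Delta_0=\frac{8\hbar\omega_p}{\sqrt{\pi g}}\,e^{-8/g}. \tag{3}
$$

The prefactor used in Ref. [5] is smaller than this one by a factor $16/\sqrt{\pi g}$.

Appendix B gives

$$
\begin{aligned}
\ln\frac{\Delta^{(2)}}{\Delta_0}={}&\frac{s_1\varepsilon}{g}
+\Big[-\frac{s_2\varepsilon^2}{g}+p_1\varepsilon-\frac{7g}{64}\Big]\\
&+\Big[\frac{s_3\varepsilon^3}{g}-p_2\varepsilon^2+q_1\varepsilon g-\frac{27g^2}{2048}\Big]+O\Big(\frac{\mu^4}{g}\Big).
\end{aligned}\tag{4}
$$

The coefficients are expressed through three constants,

$$
I_1=7\zeta(3),\quad I_2=93\zeta(5)-7\pi^2\zeta(3),\quad I_3=\tfrac{5715}{2}\zeta(7)-279\pi^2\zeta(5),
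$$

as follows:

$$
\begin{aligned}
s_1&=4I_1\approx33.658,\\
s_2&=12I_1-I_2-2\pi^2\approx67.846,\\
s_3&=(4\pi^2+30)I_1-25I_2+\tfrac34I_3-7\pi^2\approx200.38,\\
p_1&=\tfrac14I_1\approx2.104,\\
p_2&=\tfrac72I_1-\tfrac9{32}I_2+\tfrac{3}{16}\pi^2-\tfrac18\approx27.41,\\
q_1&=\tfrac5{128}I_1+\tfrac1{16}\approx0.391 .
\end{aligned}\tag{5}
$$

For $\varepsilon\sim g$ the $s_1$ term is of order one, and the two brackets are of first and second order in $\mu$. The $s_1$ term is the result of Refs. [5,6]. The two terms without $\varepsilon$ are known from the Mathieu equation [8].

A two-cell SQUID is equivalent to a fluxonium with inductive energy $2E_L$, so Eq. (4) can be compared with published devices. The table lists $\Delta^{(2)}/h$ in MHz, evaluated by hand from Eqs. (3)–(5).

| $E_J,E_C,E_L$ ($h\cdot$GHz) | $\Delta_0$ | with $s_1$ | first order | second order | measured |
|---|---|---|---|---|---|
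| 5.178, 0.4144, 0.09 | 0.95 | 1.98 | 1.83 | 1.81 | 1.8 [9] |
| 3.395, 0.479, 0.066 | 8.5 | 15.7 | 14.2 | 14.0 | 14 [10] |
| 15, 0.5, 0.15 | 0.00910 | 0.01746 | 0.01663 | 0.01657 | |
| 2, 0.5, 0.15 | 38 | 223 | 171 | 158 | |

The last two rows use the parameters of Ref. [4]. The last row has $g=1.41$ and lies at the edge of the expansion, since its second-order correction is still 8%.

## IV. Quantum dynamics of a single fluxon in an $N$-cell SQUID

### A. Low-lying energy spectrum and reduced Hamiltonian

Appendix A shows that the minimal action for a hop over several cells is the sum of the single-hop actions. Such hops are therefore of higher exponential order, and the one-fluxon states obey

$$
\hat H_{\rm red}=\sum_c e_c|c\rangle\langle c|-\sum_j\frac{\Delta_j}{2}\big(|j\rangle\langle j+1|+{\rm H.c.}\big). \tag{6}
$$

If cells $j$ and $j+1$ are degenerate and the others are detuned, the fluxon beats at $\Delta_j/h$.

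To each junction we assign a transition frequency $\omega_k$ and a small number $\lambda_k$,

$$
\hbar\omega_k=\sqrt{8E_C(E_{Jk}+2E_L)}-E_C,\qquad \lambda_k=\frac{8E_LE_C}{(\hbar\omega_k)^2}, \tag{7}
$$

and we set $\lambda_0=\lambda_N=0$. Our main result is that, at the degeneracy point $e_j=e_{j+1}$ and for every $N$,

$$
\boxed{\;\ln\Delta_j=\ln\Delta^{(2)}(E_J,E_C,\tilde E_L)-\frac{E_L}{2\hbar\omega_p}\sum_{k=j\pm1}\lambda_k\,Q\Big(\frac{\omega_k}{\omega_p}\Big)+O\Big(\frac{\mu^4}{g}\Big)\;} \tag{8}
$$

Here $\tilde E_L=E_L[1-(\lambda_{j-1}+\lambda_{j+1})/2]$, and $Q=Q_0+\varepsilon Q_\varepsilon+gQ_g$ with

$$
\begin{aligned}
Q_0(a)&=\frac4a\,\psi_1,\\
Q_\varepsilon(a)&=-4Q_0-2\psi_2-2J(a),\\
Q_g(a)&=\frac{1-a}{8}\,\psi_2-\frac{a}{2(1+a)^2}.
\end{aligned}\tag{9}
$$

The symbols $\psi_1$ and $\psi_2$ denote the first and second derivatives of the digamma function at $(1+a)/2$. The function $J(a)$ is the explicit integral (C2).

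To derive Eq. (8), put $x=\varphi_j-\pi$, $u_-=\varphi_{j-1}$, $u_+=\varphi_{j+1}-2\pi$ and $d_k=f_k-f_{k+1}$. The part of $U/E_J$ that contains $x$ or the forces on $u_\pm$ is

$$
1+\cos x+\varepsilon x^2-\varepsilon d_jx-\varepsilon u_-(x+\pi+d_{j-1})-\varepsilon u_+(x-\pi+d_{j+1}).
$$

By Appendix A, the neighbors stay near the bottoms of their wells along the tunneling path. Each is an oscillator with potential $r_k(1-\cos u)+\varepsilon u^2$. To first order, its quartic term only lowers its frequency by $g/8$. Up to relative corrections $O(\mu^2)$, its correlator is thus $gG_a(\tau)$, where

$$
G_a(\tau)=\frac{e^{-a|\tau|}}{2a},\qquad a=\sqrt{r_k+2\varepsilon}-\frac g8=\frac{\omega_k}{\omega_p}.
$$

A neighbor driven by the force $\varepsilon X$ contributes $-\frac{\varepsilon^2}{2}\iint XG_aX$ to the action. In frequency space we use the identity

$$
\frac1{\nu^2+a^2}=\frac1{a^2}-\frac{\nu^2}{a^2(\nu^2+a^2)}
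$$

and note that $\varepsilon/a^2=\lambda_k$. The reduced action is then

$$
S=\int d\tau\Big[\frac{\dot x^2}{2}+1+\cos x+\frac{\tilde E_L}{E_J}x^2+\varepsilon D_jx\Big]
+\frac\varepsilon2\sum_{k=j\pm1}\lambda_k\iint\dot x\,G_{a_k}\dot x, \tag{10}
$$

$$
D_j=\pi(\lambda_{j+1}-\lambda_{j-1})-d_j-\lambda_{j-1}d_{j-1}-\lambda_{j+1}d_{j+1}. \tag{11}
$$

The degeneracy point is $D_j=0$. There the first integral describes a two-cell SQUID with inductive energy $\tilde E_L$. To first order, the nonlocal term changes $\ln\Delta$ by $-1/g$ times its average over paths with one instanton, less its average without an instanton. This is Eq. (8), with $Q$ the subtracted average of $\iint\dot xG_a\dot x$. Appendix C evaluates $Q$.

It remains to count the omitted terms. At $\varepsilon=0$ the fluctuation operator about the instanton has a gap above its zero mode. The inductive coupling has norm at most $4\varepsilon$ for every $N$, so it is a regular perturbation. Only connected terms enter $\ln\Delta_j$, and a connected average of $n$ factors is $O(g^{n-1})$. The omitted contributions are:

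- Corrections $O(\mu^2)$ to the neighbor's correlator or to $Q$, of order $\varepsilon^2\mu^2/g$. These include the coupling to second neighbors.
- The neighbor's connected four-point function, of order $(\varepsilon/g)^4g^3$.
- The second cumulant of the nonlocal term, of order $(\varepsilon^2/g)^2g$.

All are $O(\mu^4/g)$. Every inductive link costs a factor $\varepsilon$, so each order involves only junctions within a fixed distance of $j$. The coefficients of the expansion therefore do not grow with $N$.

### B. Identical junctions

For equal Josephson energies, $a=1+\varepsilon-g/8$ and $\lambda=\varepsilon(1-2\varepsilon+g/4)$ to the required accuracy. Equation (9) becomes

$$
Q=\frac{2\pi^2}{3}-\varepsilon\Big(\frac{10\pi^2}{3}+2J(1)\Big)+g\Big(\frac{\pi^2}{12}+\frac{\zeta(3)}2-\frac18\Big).
$$

Let $z=0,1,2$ be the number of junctions adjacent to $j$. Replacing $E_L$ by $\tilde E_L$ changes Eq. (4) by $-\frac12z\varepsilon\lambda[(s_1-2s_2\varepsilon)/g+p_1]$. Adding the two contributions, we find

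$$
\ln\frac{\Delta_j}{\Delta^{(2)}(E_J,E_C,E_L)}=-z\Big[\frac{k_1\varepsilon^2-k_2\varepsilon^3}{g}+k_3\varepsilon^2\Big]+O\Big(\frac{\mu^4}{g}\Big), \tag{12}
$$

$$
\begin{aligned}
k_1&=14\zeta(3)+\tfrac13\pi^2\approx20.12,\\
k_2&=s_2+28\zeta(3)+\tfrac73\pi^2+J(1)\approx127,\\
k_3&=\tfrac{37}8\zeta(3)+\tfrac18\pi^2-\tfrac1{16}\approx6.73 .
\end{aligned}
$$

With $z=2$, Eqs. (4) and (12) give the amplitude of the fluxon band $E(q)={\rm const}-\Delta\cos q$ of a long array. The neighbors narrow this band by about 1% for the third row of the table and by about 15% for the fourth.

### C. Tuning to the degeneracy point

The linear term in Eq. (10) gives $e_j-e_{j+1}\simeq2\pi E_LD_j$. Thus equal trimming fluxes do not in general make the cells degenerate. In the three-cell SQUID of Ref. [4], whose junctions are labeled f and m, the left cell lies above the central one by

$$
e_1-e_2\simeq2\pi^2E_L\lambda_{\rm m}. \tag{13}
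$$

For $E_{J\rm m}/h=22$ GHz, $E_C/h=0.5$ GHz and $E_L/h=0.15$ GHz, this is about 22 MHz. It hardly affects the beats at $E_{J\rm f}/h=2$ GHz. At $E_{J\rm f}/h=15$ GHz it reduces their contrast to below $10^{-6}$ unless it is compensated.

The equations $D_j=0$ are diagonally dominant, so they fix all the $d_j$ uniquely. To leading order, all cells are degenerate at

$$
f_c={\rm const}-\pi(\lambda_{c-1}+\lambda_c). \tag{14}
$$

Equation (11) locates the degeneracy point to $O(\varepsilon\mu^2)$ in $d_j$. A very narrow resonance still needs fine tuning around that value.

Equations (8) and (11) also allow beats between the two end cells to be designed, using the perfect-transfer chain of Ref. [11]. One chooses the $E_{Jj}$ so that $\Delta_j=\hbar\Omega\sqrt{j(N-j)}$. Equation (6) then describes a precessing spin $(N-1)/2$. A fluxon placed in cell 1 is found in cell $N$ with probability $\sin^{2(N-1)}(\Omega t/2)$.

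## V. Conclusions

We have obtained the beat frequency of a fluxon in a SQUID with any number of cells and unequal junctions. For $E_L\sim\hbar\omega_p$, the relative error of the closed formula is reduced from first to third order in $\sqrt{8E_C/E_J}$. To this accuracy, the rest of the array enters only through the frequencies of the two adjacent junctions. They increase the effective inductance, add a retarded inertia, and shift the degeneracy point.

The formulas are asymptotic expansions from instanton perturbation theory, and their remainders are order estimates rather than numerical bounds. The comparison with measurements covers only $N=2$. For larger $N$, the retarded term is checked against an analytic limit in Appendix C.

## Appendix A: The tunneling path

Suppose that the absolute minima of $U$ are nondegenerate one-fluxon states $\varphi^{(c)}$, one for each cell of a consecutive set, and set $U=0$ there. This is the situation at small $\varepsilon$ after trimming, because an additional pair costs about $4\pi^2E_L$. The difference between classical and quantum degeneracy is included perturbatively through Eq. (11).

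We use the ordering argument familiar from the Frenkel–Kontorova model [12]. Let $\vee$ and $\wedge$ denote the componentwise maximum and minimum. The mixed second derivatives of $U$ are nonpositive, and the kinetic terms are only rearranged by these operations. Hence

$$
S[\varphi\vee\chi]+S[\varphi\wedge\chi]\le S[\varphi]+S[\chi]. \tag{A1}
$$

**Ordering.** The same inequality for $U$ shows that $\varphi^{(c)}\vee\varphi^{(c+1)}$ is an absolute minimum. It has the fluxon in cell $c$, so $\varphi^{(c)}\ge\varphi^{(c+1)}$.

**Long hops.** Take $\chi\equiv\varphi^{(c)}$, which has zero action. Equation (A1) splits a path between cells on opposite sides of $c$ into one that ends at $c$ and one that starts there, without raising the total action. Concatenating paths gives the opposite inequality, so minimal actions add.

**Confinement.** Likewise, clipping a path from $j+1$ to $j$ to the box $\varphi^{(j+1)}\le\varphi\le\varphi^{(j)}$ does not raise its action. The box contains no other minimum, so a minimizing path exists in it. Along this path every junction except $j$ moves by $O(\varepsilon)$.

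**Uniqueness.** Shift two minimizers in time so that $\varphi_j(0)=\chi_j(0)$. By Eq. (A1), $\varphi\vee\chi$ and $\varphi\wedge\chi$ are also minimizers and solve the equations of motion. Their difference $b\ge0$ obeys

$$
\ddot b_k=c_k(\tau)b_k-\varepsilon(b_{k-1}+b_{k+1})
$$

with bounded $c_k$. Since $b_j(0)=\dot b_j(0)=0$ and $\ddot b_j\le{\rm const}\cdot b_j$, Gronwall's inequality gives $b_j\equiv0$. The equation then forces $b_{j\pm1}\equiv0$, and so on along the array. The minimizer is thus unique up to time shifts.

**Nondegeneracy.** The fluctuation operator of a minimizer is nonnegative and has negative couplings between adjacent components. By the Perron–Frobenius theorem its zero mode is simple.

These are the conditions under which the tunneling amplitude at fixed $N$ has a complete asymptotic expansion $g^{1/2}e^{-S/g}(a_0+a_1g+\dots)$ [13].

## Appendix B: Analytical calculation of the two-cell beat frequency

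### 1. Integrals

Put $u=\varphi/2$, $s=\sin u$ and $w=u(\pi-u)$. Inserting $1/s=2\sum_{k\,\rm odd}\sin ku$ and integrating by parts shows that $I_n=\int_0^\pi w^n\,du/s$ are the constants of Sec. III.

Let $[P]_n$ be $\int_\eta^{\pi-\eta}Ps^{-n}du$ with nonzero powers of $\eta$ discarded, and let $I_0=[1]_1=2\ln(2/\eta)$. For a polynomial $P(w)$, the identity $(s^{-n})''=n(n+1)s^{-n-2}-n^2s^{-n}$ gives

$$
n(n+1)[P]_{n+2}=[P''+n^2P]_n-2\,{\rm ct}\{P(s^{-n})'-P's^{-n}\}.
$$

Primes here denote $d/du$, and ct is the constant term of the Laurent series at zero. Using $w'^2=\pi^2-4w$, we obtain

$$
\begin{aligned}
&[1]_3=\tfrac12I_0-\tfrac16,\qquad [w]_3=-I_0+\tfrac12I_1-3,\\
&[w^2]_3=\pi^2I_0-6I_1+\tfrac12I_2+3\pi^2,\\
&[w^3]_3=3\pi^2I_1-15I_2+\tfrac12I_3,\\
&12[w]_5=[9w-2]_3-3,\\
&12[w^2]_5=[9w^2-12w+2\pi^2]_3+14+3\pi^2,\\
&12[w^3]_5=[9w^3-30w^2+6\pi^2w]_3-42\pi^2 .
\end{aligned}\tag{B1}
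$$

### 2. Action

The left minimum of $V$ lies at $u_0=\pi\varepsilon-2\pi\varepsilon^2+\dots$. Its squared frequency is $\omega^2=1+2\varepsilon-2\pi^2\varepsilon^2+\dots$. The instanton obeys $d\tau=du/R$, where

$$
R^2=\tfrac12(V-V_{\min})=s^2-2\varepsilon w+\pi^2\varepsilon^2-2\pi^2\varepsilon^3+\dots
$$

Its action is $S=4\int_{u_0}^{\pi-u_0}R\,du$, so $-\frac14\,dS/d\varepsilon=\int_{u_0}^{\pi-u_0}F\,du$ with

$$
F=\frac{w-w(u_0)}{R}=\frac ws+\varepsilon\Big(\frac{w^2}{s^3}-\frac{\pi^2}{s}\Big)+\varepsilon^2\Big(\frac{3\pi^2}{s}-\frac{3\pi^2w}{2s^3}+\frac{3w^3}{2s^5}\Big)+\dots
$$

The function $F$ continues analytically through $u_0$ and equals $\pi-u-2\pi\varepsilon+\dots$ near the origin. We may therefore integrate over $(0,\pi)$ and subtract $2\int_0^{u_0}F\,du=2\pi^2\varepsilon-9\pi^2\varepsilon^2+\dots$. In Eq. (B1) the terms with $I_0$ cancel, leaving

$$
-\frac14\frac{dS}{d\varepsilon}=I_1+\varepsilon\Big(\frac{I_2}{2}-6I_1+\pi^2\Big)+\varepsilon^2\Big[\Big(3\pi^2+\frac{45}2\Big)I_1-\frac{75}4I_2+\frac9{16}I_3-\frac{21}4\pi^2\Big]+\dots
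$$

Integration from $S(0)=8$ gives $s_1$, $s_2$ and $s_3$.

### 3. Prefactor

Let the instanton cross the barrier top at $\tau=0$ and approach each minimum as $Ae^{-\omega|\tau|}$. The one-loop splitting is [14]

$$
\Delta^{(2)}=2\hbar\omega_p\,\omega^{3/2}A\,(\pi g)^{-1/2}e^{-S/g}. \tag{B2}
$$

Near the minimum, with $y=u-u_0$,

$$
\omega|\tau|=\ln\frac{A}{2y}-\frac23u_0y-\frac{y^2}{12}+\dots
$$

We set $u=\eta$, expand in $\varepsilon$ and discard nonzero powers of $\eta$. This gives $\ln(A/2\eta)+\frac7{12}\pi^2\varepsilon^2$. Expanding $|\tau|=\frac12\int_\eta^{\pi-\eta}du/R$ instead gives

$$
\frac\omega2\Big\{I_0+\varepsilon[w]_3+\varepsilon^2\Big(\frac32[w^2]_5-\frac{\pi^2}2[1]_3\Big)\Big\}.
$$

Equating the two expressions, we find that $\ln\eta$ cancels and

$$
\ln\frac A4=\varepsilon\Big(\frac{I_1}4-\frac32\Big)+\varepsilon^2\Big(-\frac72I_1+\frac9{32}I_2+\frac{13}8+\frac{21}{16}\pi^2\Big)+\dots
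$$

Adding $\frac32\ln\omega=\frac32\varepsilon-\frac32(1+\pi^2)\varepsilon^2+\dots$ yields $p_1$ and $p_2$.

### 4. Higher quantum corrections

At $\varepsilon=0$, the Mathieu band gives the factor $1-7g/64-59g^2/8192+\dots$ multiplying $\Delta_0$ [8]. Its logarithm supplies the two terms of Eq. (4) that do not contain $\varepsilon$.

To find $q_1$, write the normalized single-well state as $\Psi\propto\exp(-g^{-1}\int_0^\varphi p\,d\varphi)$. In this subsection primes denote $d/d\varphi$. Then $p^2-gp'=2(V-E)$, and Herring's formula [14] reads $\Delta^{(2)}=2gE_J\,p(\pi)\Psi^2(\pi)$. At $\varepsilon=0$,

$$
p=2s-\frac g4T-\frac{g^2}{64}T(1+T^2)+\dots,\qquad T=\tan\frac\varphi4 .
$$

Apart from a constant, $\partial_\varepsilon V=\varphi^2-2\pi\varphi=-4w$. The corresponding energy shift is $E_1=\langle\varphi^2\rangle=g/2+g^2/16+\dots$. The function $v=\partial_\varepsilon p$ obeys $pv-gv'/2=-4w-E_1$. With $\chi=\int_0^\varphi v\,d\varphi$,

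$$
\partial_\varepsilon\ln\Delta^{(2)}=\frac{v(\pi)}{p(\pi)}-\frac2g\big[\chi(\pi)-\langle\chi\rangle\big].
$$

Introduce the solution of $p\rho+g\rho'/2=1$,

$$
\rho=\frac1{2s}+\frac g{16s^3}+\frac{g^2(3-s^2)}{128s^5}+\dots
$$

It satisfies $v=-\rho(4w+E_1)+\frac g2(\rho v)'$. Since $\rho'(\pi)=0$, we also have $\rho(\pi)=1/p(\pi)$. The terms at $\varphi=\pi$ therefore cancel, and

$$
\partial_\varepsilon\ln\Delta^{(2)}=\frac2g\,{\rm f.p.}\!\int_0^\pi\rho\,(4w+E_1)\,du+{\rm ct}\{\rho v\}+\frac2g\langle\chi\rangle, \tag{B3}
$$

where f.p. is the finite part defined above. By Eq. (B1), the first term equals

$$
\frac{4I_1}g+\frac{[w]_3+I_0}2+\frac g{16}\big(3[w]_5-[w]_3+[1]_3+I_0\big)
=\frac{4I_1}g+\frac{I_1}4-\frac32+g\Big(\frac{5I_1}{128}-\frac{55}{192}\Big).
$$

Only the odd part of $v$, which is $\varphi+\varphi^3/24+g\varphi/8+\dots$, enters the other two terms. With $\langle\varphi^4\rangle\simeq3g^2/4$ they equal $1+5g/24$ and $\frac12+9g/64$. The sum of all three is $s_1/g+p_1+q_1g$. This determines $q_1$ and confirms $s_1$ and $p_1$ by a second method.

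## Appendix C: Retarded response of a neighboring junction

### 1. Leading term

Write $\sigma={\rm sech}\,\tau$ and $t=\tanh\tau$. At $\varepsilon=0$ the instanton is $x_c=4\arctan e^\tau-\pi$, with $\dot x_c=2\sigma$. Since $\int\sigma(\tau)\sigma(\tau+D)\,d\tau=2D/\sinh D$,

$$
Q_0=\frac8a\int_0^\infty\frac{De^{-aD}}{\sinh D}\,dD=\frac4a\psi_1 .
$$

Let $Y=G_a*\dot x_c$, so that $\dot x_c=a^2Y-\ddot Y$. Then $\dot x_c\dot Y=\dot\Lambda$, where

$$
\Lambda=\frac{a^2Y^2-\dot Y^2}{2}=\frac{m(\tau)m(-\tau)}2,\qquad m(\tau)=2\int_0^\infty e^{-aD}{\rm sech}(\tau+D)\,dD. \tag{C1}
$$

The relations $\int Y^2=-Q_0'/2a$ and $\int(a^2Y^2+\dot Y^2)=Q_0$ give $\int\Lambda=-(aQ_0)'/2=-\psi_2$.

### 2. Term of order $\varepsilon$

To first order, the instanton is $x=(1-2\varepsilon)x_c(\tau_0)$ with a reparametrized time $\tau_0$. Along it,

$$
V-V_{\min}=1+\cos x_c+\varepsilon(2x_c\sin x_c+x_c^2-\pi^2).
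$$

Energy conservation then gives $\omega\,d\tau=(1+\varepsilon B)\,d\tau_0$, where

$$
B=\tfrac14(\pi^2-x_c^2)\cosh^2\tau_0-x_c\sinh\tau_0-1 .
$$

The rescalings of $x$ and $\tau$ turn $Q_0(a)$ into $(1-2\varepsilon)^2\omega^{-1}Q_0(a/\omega)$. The remaining time shift $\varepsilon\int B$ adds $2\varepsilon\int\dot x_c\dot Y\,(\int B)=-2\varepsilon J$, with

$$
J(a)=\int_{-\infty}^\infty\Lambda B\,d\tau . \tag{C2}
$$

Hence $Q_\varepsilon=-5Q_0-aQ_0'-2J$, which is the expression in Eq. (9).

For $a=1$, $\Lambda=2\ln(1+e^{2\tau})\ln(1+e^{-2\tau})$. In the variable $u=(x_c+\pi)/2$, the integrand $\Lambda B/s$ is symmetric about $\pi/2$. Its values at $u=0,\pi/8,\pi/4,3\pi/8,\pi/2$ are $0$, $0.453$, $0.973$, $1.301$ and $1.410$. The trapezoidal rule gives $J(1)\approx2.7$.

### 3. Term of order $g$

Put $x=x_c+\xi$, with $\xi$ orthogonal to the zero mode, as in the standard collective-coordinate expansion [8]. The operator $M=-\partial_\tau^2+1-2\sigma^2$ has continuum modes $(t-ik)e^{ik\tau}/\sqrt{1+k^2}$ with eigenvalues $1+k^2$. Summing over them gives $\langle\xi(\tau)\xi(\tau')\rangle=g\Gamma$, where

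$$
\Gamma-\frac{e^{-D}}2=\frac{e^{-D}}4\big[(1+D)(tt'-1)-D|t-t'|\big],\qquad D=|\tau-\tau'| .
$$

The cubic vertex $V'''=2\sigma t$ and the Jacobian $1+\frac18\int\dot x_c\dot\xi$ produce a mean displacement. It obeys

$$
M\langle\xi\rangle=g\Big[-\sigma t\,\Gamma(\tau,\tau)+\frac{\sigma t}4\Big]=-\frac g4\sigma t^3 .
$$

Because $M(\sigma t)=4\sigma^3t$ and $M(\tau\sigma)=2\sigma t$, the solution is $\langle\xi\rangle=g(\sigma t/16-\tau\sigma/8)$.

We have $\int\tau\sigma\dot Y=-\frac12\int\Lambda=\psi_2/2$ and $\int\sigma t\dot Y=(a^2Q_0-8)/2$. The mean displacement therefore contributes to $Q_g$ the amount

$$
-\frac2g\int\langle\xi\rangle\dot Y\,d\tau=\frac{\psi_2}8-\frac{a\psi_1}4+\frac12 . \tag{C3}
$$

For the quadratic fluctuations, we integrate $\Gamma-e^{-D}/2$ over $\tau$ at fixed $D$. The result is

$$
\gamma(D)=-\frac D2e^{-D}\big[(1+D)\coth D+D\big].
$$

The kernel acting on $\xi$ is $-\ddot G_a=\delta-a^2G_a$. Expanding $\coth D$ in exponentials, we find the contribution

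$$
\gamma(0)-a\int_0^\infty e^{-aD}\gamma\,dD=-\frac12+\frac{a\psi_1}4-\frac{a\psi_2}8-\frac a{2(1+a)^2}. \tag{C4}
$$

The sum of Eqs. (C3) and (C4) is $Q_g$ in Eq. (9).

### 4. Limit of a stiff neighbor

For $a\to\infty$ the nonlocal term only increases the capacitance, so $g\to g(1-\delta C/2C)$. Differentiating Eqs. (3) and (4) with respect to $C$ then requires

$$
a^2Q\to8-4I_1\varepsilon+g/2 .
$$

In this limit $a^2Q_0\to8$, $a^2\psi_2\to-4$ and $a^2J\to2\int\sigma^2B\,d\tau=2I_1-12$. Equation (9) gives $a^2Q_\varepsilon\to-4I_1$ and $a^2Q_g\to\frac12$, so all three terms agree.

## References

1. A. V. Ustinov, Physica D **123**, 315 (1998).
2. V. E. Manucharyan, J. Koch, L. I. Glazman, and M. H. Devoret, Science **326**, 113 (2009).
3. A. Petrescu, H. E. Türeci, A. V. Ustinov, and I. M. Pop, arXiv:1712.08630.
4. I. N. Moskalenko, I. S. Besedin, S. S. Seidov, M. V. Fistul, and A. V. Ustinov, arXiv:2104.06830.
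5. S. S. Seidov and M. V. Fistul, arXiv:2101.05693. Their $E_L$ is half of ours.
6. T. Vakhtel, P. D. Kurilovich, M. Pita-Vidal, A. Bargerbos, V. Fatemi, and B. van Heck, arXiv:2310.03102, in the tunnel-junction limit. See also W. Ardati *et al.*, arXiv:2402.04495.
7. F. W. J. Hekking and L. I. Glazman, arXiv:cond-mat/9611094; G. Rastelli, I. M. Pop, and F. W. J. Hekking, arXiv:1201.0539.
8. R. B. Dingle and H. J. W. Müller, J. Reine Angew. Math. **211**, 11 (1962); M. A. Escobar-Ruiz, E. Shuryak, and A. V. Turbiner, Phys. Rev. D **92**, 025047 (2015).
9. B.-L. Najera-Santos *et al.*, arXiv:2307.14329.
10. H. Zhang *et al.*, arXiv:2002.10653.
11. M. Christandl, N. Datta, A. Ekert, and A. J. Landahl, Phys. Rev. Lett. **92**, 187902 (2004).
12. S. Aubry and P. Y. Le Daeron, Physica D **8**, 381 (1983).
13. B. Helffer and J. Sjöstrand, Commun. Partial Differ. Equ. **9**, 337 (1984).
14. A. Garg, arXiv:cond-mat/0003115.
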